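# Path-Independent Changes of Measure: Esscher Transforms and the Martin Boundary of Processes with Independent Increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper determines the non-negative space–time harmonic functions of an arbitrary process in $\mathbb R^d$ with independent increments and bounded jumps. No stationarity, stochastic continuity, or non-degeneracy is assumed. The minimal ones are Esscher transforms conditioned on the limit of the process modulo an explicit closed subgroup. The classification allows arbitrary jumps in all directions in which a component with bounded jumps keeps fluctuating. Without such a component, it can fail however slowly the jumps grow. For bounded jumps, non-negative local martingales that are functions of time and state are shown to be true martingales. As an application, the Esscher measure is characterized as the only martingale measure with a path-independent density.

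## 1. Introduction

Non-negative martingales of the form $h(t,X_t)$, where $X$ has independent increments, arise in several areas.

- *Esscher-type changes of measure*, e.g., Gerber and Shiu [10]; Kallsen and Shiryaev [13].
- *Potential theory*, e.g., Widder [19]; Choquet and Deny [4]; Doob et al. [7]; Grzywny and Kwaśnicki [11].
- *Sufficiency and de Finetti-type theorems*, e.g., Dynkin [8]; Pitman [17]; Georgii [9]; Küchler and Lauritzen [14].
- *Tail events of independent sums*, e.g., Orey [16]; Mineka [15]; Connes and Woods [5]; Berendschot and Vaes [2].

Write PII for a semimartingale with independent increments that starts at zero. This includes the partial sums of any independent random vectors. By Černý and Ruf [3, Theorem 4.1], the multiplicative compensator of $e^{\theta\cdot X}$, when it exists, equals
$$K_t(\theta)=\mathsf E[e^{\theta\cdot X_t}]$$
for every PII $X$, and $e^{\theta\cdot X}/K(\theta)$ is a true martingale. This paper asks whether multiplicative compensation produces *all* non-negative martingales that depend only on time and the current state. A first answer follows from Theorems 4.1 and 5.1.

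**Theorem 1.1.** *For an $\mathbb R^d$-valued PII $X$ with bounded jumps, the following are equivalent.*

*(i) $\lim_{t\uparrow\infty}\mathsf E[e^{iu\cdot(X_t-X_s)}]=0$ for all $s\ge0$ and $u\ne0$.*

*(ii) Whenever $h\ge0$ is Borel and locally bounded, and $h(t,x+X_t)$ is a local martingale for almost every $x$, there is a unique measure $\rho$ such that*
$$h(t,x)=\int\frac{e^{\theta\cdot x}}{K_t(\theta)}\,\rho(d\theta)\qquad\text{for every $t$ and almost every $x$.}\tag{1.1}$$

To see what can happen without stationarity, take independent symmetric steps $\pm(1+\varepsilon_n)$ with $\varepsilon_n\to0$. Condition (i) holds exactly when $\sum\varepsilon_n^2=\infty$. Otherwise
$$h(n,x)=1+(-1)^n\cos(\pi x)\prod_{k>n}\cos(\pi\varepsilon_k)$$
yields a martingale that is not of the form (1.1), although the walk need not live on any lattice.

Theorem 4.1 identifies all such additional solutions. Here is a special case.

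**Theorem 1.2.** *Let $X$ be a PII with bounded jumps. Let $H$ be the smallest closed subgroup of $\mathbb R^d$ modulo which $X$ converges after deterministic centring. The minimal space–time Martin boundary of $X$ consists exactly of the Esscher transforms of $X$, each conditioned on the value of its centred limit in $\mathbb R^d/H$.*

The group $H$ is read off from the characteristics in (2.5), and the boundary points are given in (4.1). The constant bound on the jumps cannot be replaced by any bound that tends to infinity (Example 4.6). On the other hand, the classification holds with *arbitrary* jumps once a component with bounded jumps fluctuates in every direction. This leads to the next result.

**Theorem 1.3.** *Let $X$ be a real-valued PII with $[X,X]^c_t>0$ for $t>0$ and $[X,X]^c_\infty=\infty$. Every probability measure $\mathsf Q$ on the path space with a density process of the form $h(t,X_t)$ is a mixture of Esscher measures. If $e^X$ is a $\mathsf Q$-martingale, then $\mathsf Q$ is a single Esscher measure, and there is at most one such $\mathsf Q$.*

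For stationary increments, representations such as (1.1) are classical [7, 14, 19]. Their proofs use explicit kernels or shifts in time, neither of which is available here. Without stationarity, Orey [16] and Mineka [15] study tail events, which correspond to *bounded* harmonic functions. Pitman [17] and Georgii [9] treat discrete models with a fixed starting point. The group $H$ appears in Dolgopyat's local limit theorem [6]. We know of no earlier classification of the non-negative solutions for general non-stationary increments.

Several ideas in the proof have a history. Comparing a minimal solution with its translates goes back to Choquet and Deny [4]. Studying a Radon measure through the translations that rescale it is the approach of Aaronson et al. [1] and Sarig [18] to skew products. Exchanging increments with an independent copy is related to Mineka's coupling [15]. The step that joins these ideas here is Lemma 3.2. The exchange is stopped once it has produced a displacement of fixed size, and the limiting law of that displacement is shown to be deterministic. No density or large deviation estimate is needed.

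Section 2 fixes the notation. Section 3 develops the exchange argument, and Section 4 derives the classification. Section 5 treats local martingales and changes of measure. Section 6 discusses the scope of the results.

## 2. Setup and notation

The following summary may suffice on a first reading. Minimal solutions can be singular, so we replace $h(t,x)\,dx$ by a family of Radon measures. Such a family defines a measure on paths under which the process, run *backwards*, has the original independent increments. If the family is minimal, the remote future of that process is trivial. We then compare two groups: the translations that rescale the family, and the group $H$ determined by the characteristics.

### 2.1. Preliminaries

Unexplained notation follows Jacod and Shiryaev [12]. Let $X$ be an $\mathbb R^d$-valued PII on the canonical space. The process $C=[X,X]^c$ and the compensator $\nu$ of the jump measure are deterministic. Let $\nu^{\rm qc}$ be $\nu$ with the fixed jump times removed, and set
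$$\Theta=\{\theta\in\mathbb R^d:K_t(\theta)<\infty\text{ for all }t\}.$$

We write $B_r$ for the closed ball of radius $r$ about zero. For a closed subgroup $G\subset\mathbb R^d$, put $|x|_G=\operatorname{dist}(x,G)$. Convergence *modulo $G$* means convergence in $\mathbb R^d/G$. Fixing a Haar measure on $G$, we write
$$f^G(x)=\int_Gf(x+g)\,dg.$$
If $f\in C_c(\mathbb R^d)$, then $f^G\in C_c(\mathbb R^d/G)$.

**Proposition 2.1** (adapted from [3], Theorem 4.1 and Corollaries 4.3, 5.7, 5.10). *One has $K_t(\theta)<\infty$ if and only if*
$$\int_{[0,t]\times\{|y|>k\}}e^{\theta\cdot y}\,d\nu<\infty\quad\text{for some }k>0.$$
*For $\theta\in\Theta$, the martingale $e^{\theta\cdot X}/K(\theta)$ is the density process of a measure $\mathsf P^\theta$ under which $X$ is a PII. Moreover,*
$$\begin{aligned}\big|\mathsf E^\theta[e^{iu\cdot(X_t-X_s)}]\big|^2={}&\exp\Big(-u^\top(C_t-C_s)u-2\int_{(s,t]\times\mathbb R^d}(1-\cos u\cdot y)\,e^{\theta\cdot y}\,d\nu^{\rm qc}\Big)\\&\times\prod_{s<r\le t}\big|\mathsf E^\theta[e^{iu\cdot\Delta X_r}]\big|^2.\end{aligned}\tag{2.1}$$

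We call $\mathsf P^\theta$ an *Esscher measure*. If $X$ has bounded jumps, then $\Theta=\mathbb R^d$.

### 2.2. Harmonic families and their path measures

**Definition 2.2.** A family $\eta=(\eta_t)_{t\ge0}$ of non-negative Radon measures on $\mathbb R^d$ is *harmonic* if, for all $s\le t$ and Borel $f\ge0$,
$$\eta_s(f)=\int\mathsf E[f(z-(X_t-X_s))]\,\eta_t(dz).\tag{2.2}$$
It is *minimal* if it is non-zero and every harmonic family below it is a multiple of it. The minimal families, up to multiples, form the *minimal space–time Martin boundary*. ∎

For $\eta_t=h(t,x)\,dx$, equation (2.2) reads $h(s,x)=\mathsf E[h(t,x+X_t-X_s)]$ for almost every $x$. We then call $h$ harmonic. Harmonic functions on a lattice are covered by using counting measure.

Suppose $X=Y+R$ for independent PIIs $Y$ and $R$, where $R=0$ is allowed. Realize $W=(Y,R)$ on its canonical space. Adjoin a starting point $x$ and write $Z_t=x+X_t$. The *path measure* $Q$ of a harmonic family $\eta$ is given by
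$$\int F\,dQ=\int\mathsf E[F(z-X_t,W)]\,\eta_t(dz)\tag{2.3}$$
for $F(x,W)\ge0$ depending on $W$ only up to time $t$.

These prescriptions are consistent by (2.2). They have finite mass on each set $\{|x|\le r\}$, so Kolmogorov's theorem yields a unique $\sigma$-finite measure $Q$. The image of $Q$ under $Z_t$ is $\eta_t$.

Define the decreasing $\sigma$-fields
$$\mathscr G_t=\sigma(Z_t,\ W_u-W_t:u\ge t),\qquad\mathscr T=\bigcap_t\mathscr G_t.$$
For $F\ge0$ depending only on $(W_u)_{u\le t}$ and $\mathscr G_t$-measurable $\Psi\ge0$, one has
$$\int F\Psi\,dQ=\mathsf E[F]\int\Psi\,dQ.\tag{2.4}$$
This follows from (2.3) at a finite horizon, and in general from a monotone class argument.

**Lemma 2.3.** *Let $\eta$ be minimal.*

*(1) Every $\mathscr T$-measurable function is constant $Q$-almost everywhere.*

*(2) Let $a\mapsto\eta(a)$ be a vaguely continuous map from a separable metric space to the harmonic families. If $\kappa$ is a locally finite measure with $\int\eta(a)\,\kappa(da)\le\eta$, then $\eta(a)$ is a multiple of $\eta$ for every $a\in\operatorname{supp}\kappa$.*

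*Proof.* For $A\in\mathscr T$, set $\eta'_t(f)=\int_Af(Z_t)\,dQ$. By (2.4), the pair $(\eta',\mathbf 1_AQ)$ satisfies (2.3). Hence $\eta'$ is harmonic, with path measure $\mathbf 1_AQ$. Since $\eta'\le\eta$, we get $\mathbf 1_AQ=cQ$ for a constant $c$, which proves (1).

In (2), the $\kappa$-average of $\eta(\cdot)$ over a small ball about $a$ is a multiple of $\eta$. Let the radius tend to zero. ∎

**Proposition 2.4** (Dynkin [8], Sections 3 and 5). *Let $\eta\ne0$ be harmonic. Choose a bounded continuous $\varphi>0$ with $\eta_0(\varphi)=1$. Then $\eta=\int\eta'\,\rho(d\eta')$ for a unique probability measure $\rho$ on the minimal families with $\eta'_0(\varphi)=1$.*

Here is how Dynkin's theorem applies. Consider probability measures on a standard Borel space with prescribed consistent conditional laws along a decreasing sequence of $\sigma$-fields. The theorem states that each is a unique mixture of extreme ones.

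By (2.4), the conditional law of $(W_u)_{u\le n}$ under $\varphi(x)Q$, given $\mathscr G_n$, is $\mathsf P$ weighted by $\varphi(z-X_n)/\varphi_n(z)$. Here $z=Z_n$ and $\varphi_n(z)=\mathsf E[\varphi(z-X_n)]$. These kernels do not depend on $\eta$. Conversely, a probability measure with these conditional laws yields a harmonic family on dividing the law of $Z_n$ by the positive continuous function $\varphi_n$. This correspondence is affine, and its extreme points are the normalized minimal families.

### 2.3. Convergence modulo a subgroup

For $\theta\in\Theta$, define
$$q^\theta(u)=\lim_{t\uparrow\infty}u^\top C_tu+\int(1-\cos u\cdot y)\,e^{\theta\cdot y}\,d\nu^{\rm qc}+\sum_{t>0}\Big(1-\big|\mathsf E^\theta[e^{iu\cdot\Delta X_t}]\big|^2\Big)$$
and
$$\Gamma^\theta=\{u:q^\theta(u)<\infty\},\qquad H^\theta=\{x:u\cdot x\in2\pi\mathbb Z\text{ for all }u\in\Gamma^\theta\}.\tag{2.5}$$
For another PII $Y$, write $H_Y$ for the group $H^0$ of $Y$.

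We say that $X$ *converges essentially modulo $G$* if $X-c$ converges modulo $G$ almost surely for some deterministic path $c$. By Fubini's theorem, it is equivalent that $X-X'$ converges modulo $G$ almost surely, where $X'$ is an independent copy.

**Lemma 2.5.** *Let $\theta,\theta'\in\Theta$.*

*(1) If $X$ converges essentially modulo $G$ under $\mathsf P^\theta$, then $H^\theta\subset G$.*

*(2) If $|\Delta X|_{H^\theta}$ is bounded, then $X$ converges essentially modulo $H^\theta$ under $\mathsf P^\theta$.*

*(3) If $(\theta-\theta')\cdot\Delta X$ is bounded, then $\Gamma^\theta=\Gamma^{\theta'}$ and $H^\theta=H^{\theta'}$.*

*(4) If $X=Y+R$ as above and $Y$ has bounded jumps, then $H_Y\subset H^\theta$.*

*Proof.* Let $D=X-X'$ under $\mathsf P^\theta\otimes\mathsf P^\theta$. Denote (2.1) by $p_{s,t}(u)$. This is the mean of $e^{iu\cdot(D_t-D_s)}$, and it is non-increasing in $t$. Bounded time intervals contribute a finite amount to $q^\theta$. Therefore
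$$u\in\Gamma^\theta\iff p_{s,\infty}(u)>0\text{ for some }s\iff e^{iu\cdot D}\text{ converges almost surely}.\tag{2.6}$$
For the second equivalence, use the bounded martingale $e^{iu\cdot(D_t-D_s)}/p_{s,t}(u)$ in one direction and dominated convergence in the other.

In (1), every character that is trivial on $G$ belongs to $\Gamma^\theta$ by (2.6). Duality gives $H^\theta\subset G$.

For (2), write $H=H^\theta$ and let $L$ bound $|\Delta X|_H$. Fix a path on which $e^{iu\cdot D}$ converges for all $u$ in a countable dense subset of $\Gamma^\theta$. Suppose $D$ is not Cauchy modulo $H$. First exit times then provide $\varepsilon>0$ and $t_n>s_n\to\infty$ with
$$\varepsilon\le|D_{t_n}-D_{s_n}|_H\le\varepsilon+2L.$$
Along a subsequence, these increments converge modulo $H$ to some $a\notin H$. However, $e^{iu\cdot a}=1$ for all $u\in\Gamma^\theta$, a contradiction.

In (3), the laws of $\Delta X_t$ under the two measures have uniformly bounded densities with respect to each other. The same holds for $e^{\theta\cdot y}\nu^{\rm qc}$ and $e^{\theta'\cdot y}\nu^{\rm qc}$. Moreover,
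$$1-|\mathsf E[e^{iu\cdot\xi}]|^2=\mathsf E[1-\cos u\cdot(\xi-\xi')]$$
for independent copies $\xi,\xi'$. Hence $q^\theta$ and $q^{\theta'}$ are comparable.

In (4), $Y$ and $R$ remain independent after the Esscher transform. Thus $p_{s,t}(u)$ is at most the corresponding quantity for $Y$. Apply (2.6), and then apply (3) to $Y$. ∎

## 3. Translations of minimal families

For a harmonic family $\eta\ne0$, the translate $\eta^a_t(A)=\eta_t(A+a)$ is again harmonic. The *stabilizer* of $\eta$ is
$$G=\{a\in\mathbb R^d:\eta^a=\chi(a)\eta\text{ for some }\chi(a)>0\}.$$
Translation is vaguely continuous, so $G$ is a closed subgroup and $\chi$ is a continuous homomorphism. By the structure of closed subgroups of $\mathbb R^d$, there is $\theta\in\mathbb R^d$ with $\chi(a)=e^{\theta\cdot a}$ on $G$. We call any such $\theta$ an *exponent* of $\eta$. The measures
$$\tilde\eta_t(dz)=e^{-\theta\cdot z}\eta_t(dz)$$
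are then $G$-invariant.

The next theorem places no restriction on $R$.

**Theorem 3.1.** *Let $X=Y+R$ for independent PIIs $Y$ and $R$, where $Y$ has bounded jumps. Then the stabilizer of every minimal family contains $H_Y$.*

The main work lies in the following lemma. Its assumptions are weaker because it is used a second time in Section 4.

**Lemma 3.2** (Exchange of increments). *Let $X=Y+R$ for independent PIIs. Let $\eta$ be minimal, with path measure $Q$, stabilizer $G$, and exponent $\theta$. Assume $|\Delta Y|_G\le L$ and $\mathsf E[e^{\theta\cdot Y_t}]<\infty$ for all $t$. Then there is a deterministic path $c$ such that $Y-c$ converges modulo $G$, both $Q$-almost everywhere and almost surely under the Esscher law $\mathsf P_Y^\theta$ of $Y$.*

*Proof.* Adjoin a further coordinate process $Y'$ with law $\mathsf P^\theta_Y$. For $r\ge0$, set
$$M_r=(e^{-\theta\cdot Z_r}Q)\otimes\mathsf P_Y^\theta.$$
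If $F\ge0$ depends on the paths only up to time $t\ge r$, then (2.3) gives
$$\int F\,dM_r=\frac1{\mathsf E[e^{\theta\cdot Y_t}]}\int\mathsf E\Big[e^{\theta\cdot(X_t+Y'_t-X_r)}F(z-X_t,W,Y')\Big]\,\tilde\eta_t(dz).\tag{3.1}$$
On the right, $Y'$ is an independent copy of $Y$ under the original measure. By (3.1), $M_r$ is invariant under $x\mapsto x+g$ for every $g\in G$.

*Step 1: the exchange.* Fix $\varepsilon>0$, $s\ge r$, and a non-negative $f\in C_c(\mathbb R^d)$. For $t\ge s$, put
$$D_t=(Y_t-Y_s)-(Y'_t-Y'_s).$$
Define
$$\tau_s=\inf\{t\ge s:|D_t|_G>\varepsilon\},\qquad\tau^m=\inf\{t\in s+2^{-m}\mathbb N:|D_t|_G>\varepsilon\}.$$

For a fixed grid point $t$, exchange the increments of $Y$ and $Y'$ on $(s,t]$ in the right-hand side of (3.1). This preserves their joint law, and it leaves $X_r$ and $X_t+Y_t'$ unchanged. It reverses the sign of $D$ on $[s,t]$, so it preserves $\{\tau^m=t\}$. Finally, it replaces $Z_r=z-X_t+X_r$ by $Z_r+D_t$. Hence
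$$\int_{\{\tau^m=t\}}f(Z_r+D_t)\,dM_r=\int_{\{\tau^m=t\}}f(Z_r)\,dM_r.$$

Sum over $t$. By right-continuity, $\tau^m\downarrow\tau_s$ and $D_{\tau^m}\to D_{\tau_s}$ on $\{\tau_s<\infty\}$. Fatou's lemma yields
$$\int_{\{\tau_s<\infty\}}f(Z_r+D_{\tau_s})\,dM_r\le\tilde\eta_r(f).\tag{3.2}$$

*Step 2: reduction to a compact set.* Choose a Borel map $\pi:\mathbb R^d\to\mathbb R^d$ such that $|\pi(a)|\le|a|_G+1$ and $a-\pi(a)$ lies in a fixed countable dense subset of $G$. On $\{\tau_s<\infty\}$, we have $\varepsilon\le|D_{\tau_s}|_G\le\varepsilon+2L$. Thus $\pi(D_{\tau_s})$ lies in the compact set
$$S=\{a:|a|\le\varepsilon+2L+1,\ |a|_G\ge\varepsilon\},$$
which is disjoint from $G$.

Split (3.2) according to the value of $D_{\tau_s}-\pi(D_{\tau_s})$. These events do not depend on $x$. The $G$-invariance of $M_r$ therefore allows us to replace $D_{\tau_s}$ by $\pi(D_{\tau_s})$.

Now integrate out $Y'$, keeping $Y$ fixed, and set
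$$\kappa_s(da)=\mathsf P_Y^\theta[\tau_s<\infty,\ \pi(D_{\tau_s})\in da].$$
This is a random sub-probability measure on $S$. It depends only on the increments of $Y$ after $s$, so it is $\mathscr G_s$-measurable. It does not depend on $r$ or $f$, and
$$\int e^{-\theta\cdot Z_r}\int_Sf(Z_r+a)\,\kappa_s(da)\,dQ\le\tilde\eta_r(f),\qquad r\le s.\tag{3.3}$$

*Step 3: the limit is deterministic.* Let $Q_1$ be a probability measure equivalent to $Q$. Since $C(S)$ is separable, there are integers $s_n\uparrow\infty$ such that $\kappa_{s_n}(\psi)$ converges in the weak-star topology of $L^\infty(Q_1)$ for every $\psi\in C(S)$.

Each limit has a $\mathscr G_t$-measurable version for every $t$. It thus has a $\mathscr T$-measurable version and is constant by Lemma 2.3(1). These constants define a deterministic measure $\kappa$ on $S$.

The random function $a\mapsto e^{-\theta\cdot Z_r}f(Z_r+a)$ belongs to $L^1(Q;C(S))$, because $\eta_r$ is Radon. Approximating it by simple functions, we may pass to the limit in (3.3):
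$$\int_S\int f(z+a)\,\tilde\eta_r(dz)\,\kappa(da)\le\tilde\eta_r(f).$$
Since $r$ and $f$ are arbitrary, this says
$$\int_Se^{\theta\cdot a}\eta^{-a}\,\kappa(da)\le\eta.$$
Lemma 2.3(2) gives $\operatorname{supp}\kappa\subset G$. As $S\cap G=\emptyset$, we conclude that $\kappa=0$.

*Step 4: convergence.* Taking $\psi=1$ shows that
$$(Q_1\otimes\mathsf P_Y^\theta)[\tau_{s_n}<\infty]\to0.$$
Hence, almost surely, $\tau_s=\infty$ for some $s$. This holds for every $\varepsilon=1/k$, so $Y-Y'$ converges modulo $G$ almost surely.

By Fubini's theorem, there is a path $c$ such that $Y'-c$ converges modulo $G$, $\mathsf P_Y^\theta$-almost surely. Then $Y-c$ converges modulo $G$, $Q$-almost everywhere. ∎

*Proof of Theorem 3.1.* The process $Y$ has all exponential moments, so Lemma 3.2 applies. Parts (1) and (3) of Lemma 2.5, applied to $Y$, give $H_Y\subset G$. ∎

## 4. The Martin boundary

We work under the following assumption.

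**Condition (B).** One has $X=Y+R$ in law for independent PIIs $Y$ and $R$, where $Y$ has bounded jumps and $\operatorname{dist}(\Delta X,\operatorname{span}H_Y)$ is bounded.

Every PII with bounded jumps satisfies (B), with $Y=X$. For unbounded jumps, let $Y$ consist of the continuous martingale part and the compensated quasi-left-continuous jumps of size at most $k$. Taking $k$ large shows that every Lévy process satisfies (B).

In dimension one, (B) holds with no restriction on the jumps as soon as
$$C_\infty+\int_{\{|y|\le k\}}y^2\,d\nu^{\rm qc}=\infty\qquad\text{for some }k.$$
Indeed, the group $\Gamma^0$ of $Y$ then contains no small $u\neq0$, so $H_Y\ne\{0\}$.

A closed subgroup is cocompact in its linear span. Under (B), $|\Delta X|_G$ is therefore bounded for every closed subgroup $G\supset H_Y$. By Lemma 2.5, for each $\theta\in\Theta$ we can fix a path $c^\theta$ such that
$$\zeta^\theta=\lim_{t\uparrow\infty}(X_t-c^\theta_t)\in\mathbb R^d/H^\theta$$
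exists $\mathsf P^\theta$-almost surely. For $z\in\mathbb R^d/H^\theta$, define the *conditioned Esscher family*
$$\eta^{\theta,z}_t(f)=\frac1{K_t(\theta)}\,\mathsf E^\theta\Big[(e_\theta f)^{H^\theta}(z-\zeta^\theta+X_t)\Big],\qquad e_\theta(x)=e^{\theta\cdot x}.\tag{4.1}$$
It describes the Esscher transform of $X$ conditioned to have centred limit $z$.

These measures are Radon. They satisfy (2.2) because $\zeta^\theta-X_t$ is independent of $X_t-X_s$ under $\mathsf P^\theta$. Translation by $a\in H^\theta$ multiplies them by $e^{\theta\cdot a}$.

The measure $K_t(\theta)e_{-\theta}\eta_t^{\theta,z}$ is the lift to $\mathbb R^d$ of the law of $z-\zeta^\theta+X_t$, and
$$z-\zeta^\theta+X_t-c_t^\theta\longrightarrow z\qquad\mathsf P^\theta\text{-almost surely}.\tag{4.2}$$
Thus, for fixed $\theta$, distinct values of $z$ give non-proportional families.

**Theorem 4.1** (Classification). *Assume (B). A harmonic family is minimal if and only if it is a positive multiple of $\eta^{\theta,z}$ for some $\theta\in\Theta$ and $z\in\mathbb R^d/H^\theta$. Its stabilizer is then $H^\theta$. Every non-zero harmonic family is a mixture of conditioned Esscher families, unique in the sense of Proposition 2.4.*

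No exponential moments are assumed. The next lemma shows that the relevant one is automatically finite.

**Lemma 4.2.** *Let $\eta\ne0$ be harmonic, with stabilizer $G$ and exponent $\theta$. If $|\Delta X|_G\le L$, then $\theta\in\Theta$.*

*Proof.* Fix $t$ and choose $r_0$ with $\tilde\eta_t(B_{r_0})>0$. By (2.2) and $G$-invariance, for every $r$,
$$\infty>\tilde\eta_0(B_{r_0+r})=\mathsf E\big[e^{\theta\cdot X_t}\tilde\eta_t(B_{r_0+r}+X_t)\big]\ge\tilde\eta_t(B_{r_0})\,\mathsf E\big[e^{\theta\cdot X_t};|X_t|_G\le r\big].\tag{4.3}$$

Choose $k$ with $\mathsf P[\sup_{s\le t}|X_s|\le k/2]\ge1/2$, and let $\sigma=\inf\{s:|X_s|>k/2\}$. For every $s\le t$,
$$\mathsf P[\sigma\ge s]\ge\tfrac12,\qquad\mathsf P[|X_t-X_s|\le k]\ge\tfrac12.$$
On $\{\sigma\le t,\ |X_t-X_\sigma|\le k\}$, we have $|X_t-\Delta X_\sigma|\le2k$. Moreover, a jump larger than $k$ during $[0,\sigma]$ can occur only at $\sigma$. The strong Markov property and the compensation formula give
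$$\begin{aligned}\mathsf E\big[e^{\theta\cdot X_t};|X_t|_G\le2k+L\big]&\ge\tfrac12e^{-2k|\theta|}\,\mathsf E\Big[\sum_{s\le t\wedge\sigma}e^{\theta\cdot\Delta X_s}\mathbf 1_{\{|\Delta X_s|>k\}}\Big]\\&\ge\tfrac14e^{-2k|\theta|}\int_{[0,t]\times\{|y|>k\}}e^{\theta\cdot y}\,d\nu.\end{aligned}$$
Now (4.3) and Proposition 2.1 yield $K_t(\theta)<\infty$. ∎

*Proof of Theorem 4.1.* Let $\eta$ be minimal with stabilizer $G$, and let $\theta$ be *any* of its exponents.

*Step 1: convergence modulo $G$.* Theorem 3.1 gives $H_Y\subset G$. Hence $|\Delta X|_G$ is bounded, and $\theta\in\Theta$ by Lemma 4.2.

Apply Lemma 3.2 again, now to the decomposition $X=X+0$, and let $Q$ be the corresponding path measure. We obtain a path $c$ such that $X-c$ converges modulo $G$ under both $\mathsf P^\theta$ and $Q$. Denote the $\mathsf P^\theta$-limit by $\zeta$. The limit of $Z-c$ is $\mathscr T$-measurable, so it equals a constant $z\in\mathbb R^d/G$, $Q$-almost everywhere.

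*Step 2: identification of $\eta$.* Put
$$U_n=\{w\in\mathbb R^d/G:|w-c_n-z|_G\le\delta_n\}.$$
Choose $\delta_n\downarrow0$ so slowly that $\mathbf 1_{\{Z_n\in U_n\}}\to1$ in probability under a probability measure equivalent to $Q$.

The measure $K_n(\theta)\tilde\eta_n$ is $G$-invariant. It therefore has the form $f\mapsto\bar\eta_n(f^G)$ for a Radon measure $\bar\eta_n$ on $\mathbb R^d/G$. For $f\in C_c(\mathbb R^d)$, dominated convergence and (2.3) give
$$\begin{aligned}K_s(\theta)\tilde\eta_s(f)&=\lim_nK_s(\theta)\int_{\{Z_n\in U_n\}}f(Z_s)e^{-\theta\cdot Z_s}\,dQ\\&=\lim_n\int_{U_n}\mathsf E^\theta\big[f^G(w-X_n+X_s)\big]\,\bar\eta_n(dw).\end{aligned}$$

The function $f^G$ is bounded and uniformly continuous. Hence the last integrand tends to $\mathsf E^\theta[f^G(z-\zeta+X_s)]$, uniformly over $w\in U_n$. Choosing one $f\ge0$ for which this limit is positive shows that $\bar\eta_n(U_n)$ converges to a finite number $m$. Consequently, for all $s$ and $f$,
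$$\eta_s(f)=\frac m{K_s(\theta)}\,\mathsf E^\theta\big[(e_\theta f)^G(z-\zeta+X_s)\big].\tag{4.4}$$
Since $\eta\ne0$, we have $m>0$.

*Step 3: identification of $G$.* Lemma 2.5(1) gives $H^\theta\subset G$. The path $c-c^\theta$ converges modulo $G$, so we may take $c=c^\theta$ after changing $z$.

Lift $z$ to $z'\in\mathbb R^d/H^\theta$. Weil's formula for Haar measures turns (4.4) into
$$\eta=m\int_{G/H^\theta}\eta^{\theta,z'+g}\,dg.$$
By Lemma 2.3(2), all families under the integral are proportional. By (4.2), this forces $G=H^\theta$. Thus $\eta$ is a multiple of $\eta^{\theta,z}$.

*Step 4: the converse.* Let $\eta=\eta^{\theta,z}$ and write $\eta=\int\eta'\,\rho(d\eta')$ as in Proposition 2.4.

Suppose $a\in H^\theta$ belongs to the stabilizer of $\rho$-almost every $\eta'$, with multiplier $\chi'(a)$. Translate the representation by $0$, $a$, and $2a$. For non-negative $f\in C_c(\mathbb R^d)$, this gives
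$$\int\big(\chi'(a)-e^{\theta\cdot a}\big)^2\eta_0'(f)\,\rho(d\eta')=0.$$
Letting $f\uparrow1$, we obtain $\chi'(a)=e^{\theta\cdot a}$ for $\rho$-almost every $\eta'$.

By Theorem 3.1, this observation applies to a countable dense subset of $H_Y$. Hence every exponent $\theta'$ of $\rho$-almost every $\eta'$ satisfies $\theta'-\theta\perp H_Y$. By (B), $(\theta'-\theta)\cdot\Delta X$ is bounded. Steps 1–3 and Lemma 2.5(3) now show that the stabilizer of $\eta'$ is $H^{\theta'}=H^\theta$.

The observation therefore applies to a countable dense subset of $H^\theta$. Thus $\theta$ itself is an exponent of $\eta'$, and Steps 1–3 give $\eta'=m'\eta^{\theta,z'}$.

Pass to $\mathbb R^d/H^\theta$. Comparing total masses gives $\int m'\,d\rho=1$, and (4.2) then gives $\delta_z=\int m'\delta_{z'}\,d\rho$. Hence $z'=z$ almost everywhere, so $\eta$ is minimal with stabilizer $H^\theta$. The last assertion of the theorem is Proposition 2.4. ∎

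For bounded jumps, $H^\theta$ does not depend on $\theta$ by Lemma 2.5(3). Together with parts (1) and (2) of that lemma, this proves Theorem 1.2.

**Corollary 4.3** (Esscher representation). *Let $X=Y+R$ for independent PIIs, where $Y$ has bounded jumps and $H_Y=\mathbb R^d$. Then every harmonic family has a density of the form (1.1), for a unique measure $\rho$ on $\Theta$.*

*Proof.* Condition (B) holds and $H^\theta=\mathbb R^d$ for all $\theta\in\Theta$. Hence (4.1) reduces to $e^{\theta\cdot x}dx/K_t(\theta)$. Uniqueness follows from the uniqueness of Laplace transforms. ∎

**Corollary 4.4** (Tail events). *Assume (B). Let $Z_0$ be independent of $X$ and have a density. Up to null sets, the tail $\sigma$-field of $Z_0+X$ is generated by $Z_0+\zeta^0\in\mathbb R^d/H^0$.*

*Proof.* The family $\eta_t=dx$ equals $\int\eta^{0,z}\,dz$, and its path measure is $dx\otimes\mathsf P$. Let $Q^z$ be the path measure of $\eta^{0,z}$. Under $Q^z$, the tail is trivial by Lemma 2.3. The limit of $Z-c^0$ is $z$, by Steps 1–3 above and (4.2). A tail event $A$ therefore agrees almost everywhere with the event that this limit belongs to $\{z:Q^z(A^c)=0\}$. ∎

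**Example 4.5** (The group can depend on the exponent). Let $Y$ be a standard Poisson process. During $(n-1,n]$, let $R$ have Poisson jumps of size $n+\frac12$ at rate $e^{-n}$. Then $H_Y=\mathbb Z$, so (B) holds. For $k\in\mathbb Z$,
$$q^\theta(2\pi k)=(1-\cos\pi k)\sum_ne^{\theta(n+1/2)-n}.$$
Hence $H^\theta=\mathbb Z$ for $\theta<1$, while $H^\theta=\frac12\mathbb Z$ for $\theta\ge1$. ∎

**Example 4.6** (No growing bound on the jumps suffices). Given $b_n\to\infty$, choose integers $2\le a_n\to\infty$ such that $a_n\le b_n\wedge\log\log n$ for large $n$. Let $X$ have independent steps $\xi_n$, uniform on $\{0,1,a_n\}$. For every $\theta$,
$$q^\theta(u)\ge2(1-\cos u)\sum_n\mathsf P^\theta[\xi_n=0]\,\mathsf P^\theta[\xi_n=1],$$
and the series diverges. Thus $H^\theta=\mathbb Z$, and each conditioned Esscher family charges a whole coset of $\mathbb Z$.

Now set $s_n=a_1+\dots+a_n$ and
$$\eta_n=3^n\sum_{(y_k)_{k>n}}\delta_{s_n+\sum_{k>n}(a_k-y_k)}.$$
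The sum runs over sequences with $y_k\in\{0,1,a_k\}$ and $y_k=a_k$ for all but finitely many $k$. These measures are Radon because $a_k\to\infty$. Summing over $y_n$ verifies (2.2).

The measure $\eta_0$ is carried by $[0,\infty)$. Hence $\eta$ is not a mixture of conditioned Esscher families. ∎

**Example 4.7** (Signed stochastic exponentials). Let $V$ be a real-valued PII with $\Delta V\ne-1$ and $[V,V]^c_\infty=\infty$. Let $h(t,\cdot)\ge0$ be locally integrable on $\mathbb R\setminus\{0\}$. Suppose $h(t,y\mathscr E(V)_t)$ is a martingale for almost every $y$.

Take $X=(\log|\mathscr E(V)|,N)$, where $N$ counts the changes of sign, and take $Y=(V^c,0)$. Then $H_Y=\mathbb R\times\{0\}$, and
$$\eta_t=\sum_{k\in\mathbb Z}h(t,(-1)^ke^x)\,dx\otimes\delta_k$$
is harmonic. Theorem 3.1 and Proposition 2.4 give measures $\rho_t^\pm$ such that
$$h(t,\pm y)=\int y^\alpha\,\rho_t^\pm(d\alpha)\qquad\text{for almost every }y>0.$$

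Let $U=\mathscr E(V)_t/\mathscr E(V)_s$. Harmonicity and the uniqueness of Laplace transforms yield
$$\rho_s^++\rho_s^-=\mathsf E[|U|^\alpha]\,(\rho_t^++\rho_t^-),\qquad\rho_s^+-\rho_s^-=\mathsf E[\operatorname{sgn}(U)|U|^\alpha]\,(\rho_t^+-\rho_t^-).$$
Thus the two Mellin transforms computed in [3, Example 4.4] govern every such martingale, with no bound on the jumps. ∎

## 5. Local martingales and changes of measure

A stochastic exponential of a PII is a martingale as soon as it is a local martingale [3, Theorem 4.1(3)]. For bounded jumps, the same holds for non-negative functions of time and state.

**Theorem 5.1.** *Let $X$ be a PII with bounded jumps, and let $h\ge0$ be Borel and locally bounded. If $h(t,x+X_t)$ is a local martingale for almost every $x$, then it is a martingale for almost every $x$, and $h$ is harmonic.*

*Proof.* Let $|\Delta X|\le L$ and put $A=L+1$. Fix $T$ and a partition $0=t_0<\dots<t_m=T$. Define
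$$p_j=\mathsf P\Big[\sup_{t_{j-1}\le u\le t_j}|X_u-X_{t_{j-1}}|\ge A\Big].$$
The paths are càdlàg, so the probability that any of these events occurs tends to zero with the mesh. The events are independent, and therefore $\sum_jp_j\to0$ as well. We may assume $p_j\le1/2$ for all $j$.

Let
$$\sigma_j=\inf\{u>t_{j-1}:|X_u-X_{t_{j-1}}|>A\},\qquad\sigma=T\wedge\min\{\sigma_j:\sigma_j\le t_j\}.$$
The process $X^\sigma$ is bounded, so the local martingale stopped at $\sigma$ is bounded. For almost every $x$, we obtain
$$0\le h(0,x)-\mathsf E[h(T,x+X_T)]\le\sum_j\mathsf E[h(\sigma_j,x+X_{\sigma_j});\sigma_j\le t_j].\tag{5.1}$$

Fix $r>0$ and put $r'=r+2A+L$. For $u\in[t_{j-1},t_j]$ and $|y|\le A+L$,
$$\begin{aligned}\int_{B_r}\mathsf E[h(u,x+y+X_{t_{j-1}})]\,dx&\le\int_{B_{r+A+L}}\mathsf E[h(u,x+X_{t_{j-1}})]\,dx\\&\le2\int_{B_{r'}}\mathsf E[h(u,x+X_u)]\,dx\\&\le2\int_{B_{r'}}h(0,x)\,dx.\end{aligned}$$
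The second inequality uses independence and $\mathsf P[|X_u-X_{t_{j-1}}|\le A]\ge1/2$. The third uses the supermartingale property.

The pair $(\sigma_j,X_{\sigma_j}-X_{t_{j-1}})$ is independent of $X_{t_{j-1}}$. Conditioning on it and integrating (5.1) gives
$$\int_{B_r}\big(h(0,x)-\mathsf E[h(T,x+X_T)]\big)\,dx\le2\sum_jp_j\int_{B_{r'}}h(0,x)\,dx.$$
The radius $r'$ does not depend on the partition, so the right-hand side tends to zero with the mesh.

Taking all integer $r$ and $T$, we see that the supermartingale has constant mean for almost every $x$. It is therefore a martingale. Fubini's theorem and the translation invariance of Lebesgue measure then show that $h$ is harmonic. ∎

**Example 5.2** (A strict local martingale with unbounded jumps). During $[1-\frac1n,1-\frac1{n+1})$, let $X$ have Poisson jumps of size $n$, with expected number $e^{-n}$. Let $X$ be constant otherwise. There are finitely many jumps almost surely, but $K_t(1)\uparrow\infty$ as $t\uparrow1$.

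Set $h(t,x)=e^x/K_t(1)$ for $t<1$ and $h(t,x)=0$ for $t\ge1$. This function is continuous, and $M_t=h(t,X_t)$ is a supermartingale with $M_0=1$ and $M_1=0$.

Let $\tau_k$ be the first jump time after $1-1/k$, so that $\tau_k\uparrow\infty$. After the Esscher transform with parameter one, each of the intervals above has one expected jump. Hence $\mathsf E[M_{\tau_k};\tau_k<1]=1$, and $M^{\tau_k}$ is a martingale. Thus $h(t,x+X_t)$ is a strict local martingale for every $x$. ∎

It remains to prove two statements from the introduction.

*Proof of Theorem 1.1.* By (2.6), condition (i) says that $\Gamma^0=\{0\}$, that is, $H^0=\mathbb R^d$. Theorem 5.1 and Corollary 4.3 then give (ii).

If (i) fails, choose $u\in\Gamma^0\setminus\{0\}$ and set
$$h(t,x)=1+\operatorname{Re}\Big(e^{iu\cdot x}\,\mathsf E\big[e^{iu\cdot(\zeta^0-X_t)}\big]\Big).$$
Then $h(t,x+X_t)$ is a bounded non-negative martingale. The modulus of the expectation tends to one, so $h(t,\cdot)$ is non-constant for large $t$. A bounded function of the form (1.1) is convex in $x$ and hence constant. Thus (ii) fails. ∎

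*Proof of Theorem 1.3.* For $t>0$, the law of $X_t$ has a continuous, strictly positive density. Therefore $h(t,\cdot)$ is locally integrable, and the martingale property makes $h$ harmonic on $[s,\infty)$ for every $s>0$.

Apply Corollary 4.3 to the increments of $X$ after $s$, taking for $Y$ their continuous martingale part. This gives
$$h(t,x)=\int\frac{e^{\theta x}}{\mathsf E[e^{\theta(X_t-X_s)}]}\,\rho_s(d\theta),\qquad t\ge s.$$
Since $1=\mathsf E[h(s,X_s)]=\int K_s\,d\rho_s$, the measure $\rho=K_s\rho_s$ is a probability measure on $\Theta$. By the uniqueness of Laplace transforms, it does not depend on $s$. Hence (1.1) holds for $t>0$, and $\mathsf Q=\int\mathsf P^\theta\rho(d\theta)$.

Suppose $e^X$ is a $\mathsf Q$-martingale. The same argument represents $e^xh(t,x)$ by a probability measure $\rho'$ on $\Theta$. Let $\rho''$ be its image under $\theta\mapsto\theta-1$. Comparing Laplace transforms yields
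$$\frac{\rho''(d\theta)}{K_t(\theta+1)}=\frac{\rho(d\theta)}{K_t(\theta)},\qquad t>0.$$
For $\rho$-almost every $\theta$, the ratio $K_t(\theta+1)/K_t(\theta)$ is thus finite and takes the same value at all rational $t>0$. Right-continuity and $K_0=1$ show that it equals one for all $t$.

Finally, $\log K_1$ is strictly convex on $\Theta$. The function $\theta\mapsto\log K_1(\theta+1)-\log K_1(\theta)$ is therefore strictly increasing and has at most one zero. Hence $\rho$ is the point mass at that zero. ∎

## 6. Concluding remarks

Under Condition (B), two operations generate all non-negative harmonic families: multiplicative compensation of an exponential, and conditioning on a limit modulo a subgroup. Both are determined by the characteristics of $X$.

Some restriction on the jumps is necessary, as Example 4.6 shows. Without one, even the bounded harmonic functions of independent sums on $\mathbb R$ encode the flows of weights of all Araki–Woods factors [5]. Condition (B) itself is not necessary. For instance, it can fail for identically distributed unbounded steps in discrete time, where the classical theory [7] applies.

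Theorem 4.1 concerns solutions that are locally finite on the whole state space. A single starting point is enough when the marginal densities are locally bounded away from zero, as in Theorem 1.3. If only part of the state space is reachable, further boundary points can occur, such as a Bernoulli walk that always steps up. These are not classified here.
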